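# DETECTABILITY OF HIDDEN MARKOV MODELS AND FILTER STABILITY ON GENERAL STATE SPACES

Claude

*Autonomous unpublished manuscript*

Van Handel proved that the nonlinear filter of a uniformly observable hidden Markov model is stable. We obtain the same conclusion from a weaker coupling condition, uniform detectability, with no other assumption on the signal or the observations. For stability in total variation the condition is also necessary, and a relaxed form of it characterizes stability in the dual bounded-Lipschitz distance. When the priors are dominated by an invariant probability, convergence in mean holds without uniformity. In particular, the detectability criterion known for finite state signals with nondegenerate observations extends to such priors on any Polish space. We show that this criterion fails for null recurrent signals. Applications include all detectable linear Gaussian models and a class of unstable, partially observed nonlinear diffusions.

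## 1. Introduction

A filter can forget an error in its prior because the observations reveal the error or because the dynamics erase it. Linear systems theory combines these mechanisms in the notion of detectability, which requires every unobserved mode to decay. For linear Gaussian models this leads to filter stability; see Ocone and Pardoux [14].

Let $\mathbf P^\mu$ be the law of a hidden Markov model $(X,Y)$ with $X_0\sim\mu$, let $\pi_t^\mu$ be its filter, and let $\|\mu-\nu\|_Y$ be the total variation distance between the laws of $Y$ under $\mathbf P^\mu$ and $\mathbf P^\nu$. Van Handel [19] calls the model *uniformly observable* if
$$\|\mu_n-\nu_n\|_Y\to0\quad\text{implies}\quad\|\mu_n-\nu_n\|_{\rm BL}\to0 .$$
His main theorem ([19], Theorem 3.3) states that the filters then merge almost surely, however unstable the signal may be. This accounts for the first mechanism only: a single unobserved component violates the hypothesis, even if it decays exponentially. Remark 3.8 of [19] asks for a general counterpart of detectability.

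For a finite state signal with semigroup $P_t$ observed in white noise, the answer is given in [18]. The filter is stable if and only if
$$\|\mu-\nu\|_Y=0\quad\text{implies}\quad\|\mu P_t-\nu P_t\|_{\rm TV}\to0. \tag{1.1}$$
One would like this equivalence to hold on every state space. We will see that it is false for unstable signals, even recurrent ones, and we give a replacement.

Let $\kappa(\mu,\nu)$ be the supremum, over couplings of $\mathbf P^\mu$ and $\mathbf P^\nu$, of the probability that the observations coincide and the signals are asymptotic. We call the model *uniformly detectable* if the implication defining uniform observability holds for those sequences with $\kappa(\mu_n,\nu_n)\to0$. Our results are as follows.

1. Uniform detectability implies filter stability for every hidden Markov model. In total variation it is necessary and sufficient, and a relaxation of $\kappa$ gives an exact criterion for each distance considered in [19] (Theorem 3.2).
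2. For priors dominated by an invariant probability, the nonuniform condition gives stability in mean (Theorem 3.5). With nondegenerate observations, (1.1) is enough. If the transition laws become absolutely continuous, (1.1) is equivalent to almost sure stability in total variation (Corollary 3.6).
3. There is an irreducible, aperiodic, null recurrent chain, observed in Gaussian noise, whose filter is unstable (Theorem 3.8).
4. Uniform detectability holds for all detectable linear Gaussian models, however degenerate the noises, and for elliptic diffusions that admit an observer (Proposition 3.9 and Theorem 3.10).

The proof rests on a duality argument. The perturbations of the path law that the filter forgets form a closed subspace of $L^1$. Take a bounded function that annihilates this subspace and has conditional mean zero given $Y$. Its conditional signed measures split, at large times, into two priors that can hardly be distinguished and hardly be coupled. Detectability forces these priors together. The function therefore belongs to the subspace that it annihilates, and so it vanishes.

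According to the recent accounts [7, 13], stability under detectability was previously known only for finite state and linear models. In those settings Mehta [12] has developed a duality theory, and Nguyen and Park [13] have obtained exponential rates. On general spaces the two mechanisms have been studied separately: see [5, 11, 17, 19] for informative observations, and [16, 20] for ergodic signals. Our results give no rates.

Several of our tools are borrowed. The martingale argument comes from Blackwell and Dubins [1], by way of [18, 19]. Annihilator arguments and zero–two laws for Markov operators are classical [4, 10]. Asymptotic coupling is a standard method in ergodic theory [6], and Tong and van Handel [16] applied it to filters of ergodic signals. The limiting step in Section 5 resembles the finite state invariance principle of [12].

Section 2 describes the model, and Section 3 states the results. Sections 4–7 contain the longer proofs. A measurable selection lemma is deferred to the Appendix.

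## 2. The hidden Markov model

### 2.1. Preliminaries

Let $E$ be a Polish space with a fixed complete metric, and let $\mathcal P(E)$ be its probability measures with the weak topology. Throughout, $G$ is a nonempty subset of the unit ball of $C_b(E)$, and
$$\|\mu-\nu\|_G=\sup_{g\in G}|\mu(g)-\nu(g)|,\qquad d_G(x,x')=\|\delta_x-\delta_{x'}\|_G .$$
We write BL for $G$ when it consists of the $1$-Lipschitz functions in the ball, and TV when it is the whole ball. In particular, $d_{\rm TV}(x,x')=2I_{x\ne x'}$. No equicontinuity is assumed.

The function $\|\mu-\nu\|_G$ is a supremum of continuous functions on the second countable space $\mathcal P(E)^2$. It is thus lower semicontinuous, and by Lindelöf's theorem we may take $G$ countable without changing it.

Limits in time are taken along the rationals; Remark 4.3 shows that this loses nothing. We often use Hunt's lemma ([3], V.45).

**Lemma 2.1.** *If uniformly bounded random variables $\xi_t$ converge a.s. to $\xi$, and $\sigma$-fields $\mathcal G_t$ increase or decrease to $\mathcal G$, then $\mathbf E(\xi_t|\mathcal G_t)\to\mathbf E(\xi|\mathcal G)$ a.s.*

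### 2.2. Hidden Markov model

Let $\Omega$ be the space of càdlàg paths $(X_t,Y_t)_{t\ge0}$ in $E\times\mathbb R^q$ with $Y_0=0$. Let $\mathcal F_t$ and $\mathcal F_t^Y$ be the natural filtrations of $(X,Y)$ and of $Y$, and let $\mathcal F^Y=\bigvee_t\mathcal F_t^Y$. Define the shift
$$\theta_t=(X_{t+s},Y_{t+s}-Y_t)_{s\ge0}.$$
A model is a probability kernel $x\mapsto\mathbf P^x$ from $E$ to $\Omega$ such that $\mathbf P^x(X_0=x)=1$ and, with $\mathbf P^\mu=\int\mathbf P^x\mu(dx)$,
$$\mathbf E^\mu(\xi\circ\theta_t|\mathcal F_t)=\mathbf E^{X_t}(\xi) \tag{2.1}$$
for all bounded measurable $\xi$. This is the Markov additive setting of [19]. We also use the notation $\mathbf P^\sigma$ for signed measures $\sigma$. The general results and their proofs hold equally in discrete time, where $Y_n-Y_{n-1}$ is the $n$th observation.

Let $P_t(x,\cdot)$ and $K_t(x,\cdot)$ be the laws under $\mathbf P^x$ of $X_t$ and of $(X_t,Y_{[0,t]})$. The observations are *nondegenerate* if for every $t$ there is a probability $\varphi_t$ such that
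$$K_t(x,\cdot)\sim P_t(x,\cdot)\otimes\varphi_t\quad\text{for all }x.$$
Then $\mu K_t\sim\mu P_t\otimes\varphi_t$ for all $\mu$. By the Cameron–Martin theorem, this holds for $Y_t=\int_0^th(X_s)\,ds+V_t$ when $h$ is locally bounded and $V$ is an independent Wiener process. Nondegeneracy is assumed only where stated.

### 2.3. The filtering problem

The filter is the regular conditional probability $\pi_t^\mu=\mathbf P^\mu(X_t\in\cdot\,|\mathcal F_t^Y)$. By (2.1), the conditional law of $\theta_t$ given $\mathcal F_t^Y$ is $\mathbf P^{\pi_t^\mu}$.

**Definition 2.2.** The filter is *$G$-stable* if $\|\pi_t^\mu-\pi_t^\nu\|_G\to0$ $\mathbf P^\mu$-a.s. whenever $\mathbf P^\mu|_{\mathcal F^Y}\ll\mathbf P^\nu|_{\mathcal F^Y}$.

## 3. Main results

### 3.1. Uniform detectability and filter stability

Define
$$\kappa_G(\mu,\nu)=\sup_\Gamma\ \Gamma\big(Y=Y'\text{ and }d_G(X_t,X_t')\to0\big),$$
where $\Gamma$ ranges over all couplings of $\mathbf P^\mu$ and $\mathbf P^\nu$, adapted or not. We may couple $(X_t,Y_{[0,t]})$ maximally and, on success, use the same future. This gives, for every $t$,
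$$\kappa_G(\mu,\nu)\ge\kappa_{\rm TV}(\mu,\nu)\ge1-\tfrac12\|\mu K_t-\nu K_t\|_{\rm TV}. \tag{3.1}$$

**Definition 3.1.** The model is *$G$-uniformly detectable* if, for all sequences $\mu_n,\nu_n\in\mathcal P(E)$,
$$\|\mu_n-\nu_n\|_Y\to0\ \text{ and }\ \kappa_G(\mu_n,\nu_n)\to0\quad\text{imply}\quad\|\mu_n-\nu_n\|_G\to0. \tag{3.2}$$
It is *$G$-detectable* if (3.2) holds for constant sequences.

The exact criterion uses a relaxation of $\kappa_G$. Say that finite measures $Q,Q'$ on $\Omega$ *merge* if they agree on $\mathcal F^Y$ and
$$\|Q(X_t\in\cdot\,|\mathcal F_t^Y)-Q'(X_t\in\cdot\,|\mathcal F_t^Y)\|_G\to0\qquad Q\text{-a.s.}$$
Let $m_G(\mu,\nu)$ be the supremum of $Q(\Omega)$ over merging pairs with $Q\le\mathbf P^\mu$ and $Q'\le\mathbf P^\nu$.

Restrict a coupling to the event in the definition of $\kappa_G$. The two marginals of this restriction merge, by Lemma 2.1 applied to $d_G(X_t,X_t')$. Hence $\kappa_G\le m_G$.

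**Theorem 3.2.** *The following hold for every hidden Markov model and every $G$.*

1. *If the model is $G$-uniformly detectable, the filter is $G$-stable.*
2. *The filter is $G$-stable if and only if (3.2) holds with $m_G$ in place of $\kappa_G$.*
3. *The filter is TV-stable if and only if the model is TV-uniformly detectable. This is also equivalent to the existence of $\delta>0$ such that*
$$\|\mu-\nu\|_Y<\delta\quad\text{implies}\quad\kappa_{\rm TV}(\mu,\nu)\ge\delta. \tag{3.3}$$

**Remark 3.3.** Deleting the condition on $\kappa_G$ from (3.2) gives $G$-uniform observability. Thus part 1 contains Theorem 3.3 of [19]. At the other extreme $Y=0$, part 3 is a form of the zero–two law for Markov processes [4].

Unlike $\kappa_G$, the quantity $m_G$ refers to conditional laws. The next example shows that it cannot be replaced by $\kappa_G$ in part 2.

**Example 3.4.** Let $N$ be an irreducible null recurrent chain on $\mathbb N=\{1,2,\dots\}$. On $E=\{0\}\cup\{\pm1/k:k\in\mathbb N\}$, let $X_n=\pm1/N_n$ with a constant sign, let $0$ be absorbing, and let $Y=0$. Then $X_n\to0$ in probability under every prior, so the filter is BL-stable. However, $\kappa_{\rm BL}(\delta_1,\delta_{-1})=0$, since the first signal returns to $1$ infinitely often while the second stays negative.

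### 3.2. Signals with an invariant probability

The following result needs no uniformity, compactness, Feller property or ergodicity.

**Theorem 3.5.** *Let $\lambda$ be an invariant probability of the signal, and suppose that the model is BL-detectable. If $\mu,\nu\ll\lambda$ and $\mathbf P^\mu|_{\mathcal F^Y}\ll\mathbf P^\nu|_{\mathcal F^Y}$, then*
$$\mathbf E^\mu\|\pi_t^\mu-\pi_t^\nu\|_{\rm BL}\to0\qquad\text{and}\qquad\mathbf E^\mu|\pi_t^\mu(g)-\pi_t^\nu(g)|\to0$$
*for every bounded measurable $g$. The model is BL-detectable whenever the observations are nondegenerate and (1.1) holds.*

Write $s(\mu)$ for the mass of the $\lambda$-singular part of $\mu$.

**Corollary 3.6.** *Suppose that the observations are nondegenerate, that $\lambda$ is an invariant probability, and that $s(P_t(x,\cdot))\to0$ for every $x$. Then the filter is TV-stable if and only if (1.1) holds.*

The condition on the signal holds for every finite state signal, by taking $\lambda$ to charge all recurrent states. It also holds, together with (1.1), for every aperiodic positive Harris recurrent signal. The corollary therefore unifies the criterion of [18] with the stability, in the sense of Definition 2.2, proved for ergodic signals in [20].

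**Remark 3.7.** Theorem 3.5 also applies to deterministic signals observed as $Y_t=\int_0^th(X_s)\,ds+V_t$. Suppose that any two trajectories with the same output $\int_0^\cdot h(X_s)\,ds$ are asymptotic. If $\|\mu-\nu\|_Y=0$, then dividing characteristic functions shows that the outputs have the same law. Coupling the outputs to agree and using the same $V$ gives $\kappa_{\rm BL}(\mu,\nu)=1$. Hence the model is BL-detectable.

### 3.3. Null recurrent signals

By Orey's theorem [15], an irreducible, aperiodic, recurrent chain satisfies $\|\mu P_n-\nu P_n\|_{\rm TV}\to0$ for all $\mu,\nu$. Thus (1.1) holds for any observations. Nevertheless, the invariant probability in Section 3.2 cannot be replaced by the $\sigma$-finite invariant measure of such a chain.

**Theorem 3.8.** *There is an irreducible, aperiodic, null recurrent chain on $\mathbb N^2$, with observations $Y_n-Y_{n-1}=h(X_n)+\gamma_n$ in independent standard Gaussian noise, that has the following property. For every $\varepsilon>0$ there are point masses $\mu,\nu$ with $\|\mu-\nu\|_Y=0$ and*
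$$\mathbf E^\mu\|\pi_n^\mu-\pi_n^\nu\|_{\rm TV}\ge2-\varepsilon\qquad\text{for all }n.$$

As $\|\cdot\|_{\rm BL}\ge\frac12\|\cdot\|_{\rm TV}$ on $\mathbb N^2$, this filter is not BL-stable either.

### 3.4. The Kalman–Bucy filter

On $E=\mathbb R^d$, consider
$$dX_t=AX_t\,dt+B\,dW_t,\qquad dY_t=CX_t\,dt+D\,dV_t,$$
where $W,V$ are independent Wiener processes. The pair $\{A,C\}$ is *detectable* if, for some matrix $L$, all eigenvalues of $A-LC$ have negative real part. We assume nothing about $B$ and $D$, and no moments of the priors.

**Proposition 3.9.** *If $\{A,C\}$ is detectable, then $\kappa_{\rm BL}(\mu,\nu)=1-\frac12\|\mu-\nu\|_Y$. In particular, the model is BL-uniformly detectable and the filter is BL-stable.*

**Proof.** The upper bound is the coupling inequality. For the lower bound, let $U=(W,V)$, and let $I(k)=\int k\cdot dU$ for $k$ in the Hilbert space $\mathcal H$ of square integrable deterministic integrands. Every finite linear combination $\ell$ of coordinates of the observation path has the form
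$$\ell(Y)=\langle a_\ell,X_0\rangle+I(k_\ell),$$
with $(a_\ell,k_\ell)$ linear in $\ell$. Let $\mathcal H_1$ be the closure of $\{k_\ell\}$, and let $\mathcal H_0$ be the closure of $\{k_\ell:a_\ell=0\}$. Then $\mathcal H_0$ has codimension at most $d$ in $\mathcal H_1$. Choose an orthonormal basis $(e_i)$ of $\mathcal H$ containing bases of $\mathcal H_0$ and $\mathcal H_1$, so that $U_t=\sum_iI(e_i)\int_0^te_i$.

Couple $(X_0,U)$ and $(X_0',U')$, with priors $\mu$ and $\nu$, so that $Y=Y'$ with probability $1-\frac12\|\mu-\nu\|_Y$. In both expansions, replace the coefficients of the $e_i\perp\mathcal H_1$ by one common, independent standard Gaussian sequence. This changes neither the marginal laws nor the paths $Y,Y'$.

On $\{Y=Y'\}$ the coefficients of the $e_i\in\mathcal H_0$ also agree a.s. On this event, therefore, at most $d$ coefficients differ, and $U-U'$ has a derivative $(v,w)\in\mathcal H$. The difference $z=X-X'$ satisfies $\dot z=Az+Bv$ and $Cz+Dw=0$, whence
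$$\dot z=(A-LC)z+Bv-LDw.$$
The forcing is square integrable and $e^{(A-LC)t}$ decays exponentially, so $z_t\to0$. □

### 3.5. Diffusion signals

On $E=\mathbb R^d$, consider
$$dX_t=b(X_t)\,dt+a(X_t)\,dW_t,\qquad dY_t=h(X_t)\,dt+D\,dV_t,$$
and assume the following.

1. The functions $a,b,h$ are Lipschitz, and $a$ is bounded.
2. The matrices $a(x)a(x)^*$ are uniformly positive definite, and $DD^*$ is invertible.
3. There are a matrix $L$, a symmetric positive definite matrix $M$ and constants $c_1,c_2>0$ such that $F=b-Lh$ satisfies
$$\langle x-x',M(F(x)-F(x'))\rangle\le c_1-c_2|x-x'|^2\quad\text{for all }x,x'.$$

**Theorem 3.10.** *Under these assumptions the filter is TV-stable.*

Condition 3 holds if $b(x)-Ax$ and $h(x)-Cx$ are bounded for a detectable pair $\{A,C\}$: take $M$ to solve the Lyapunov equation for $A-LC$. The perturbations need not be small, and the signal to noise ratio is arbitrary.

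It also holds for every Lipschitz $b$ if $h(x)=Cx+h_0(x)+h_1(x)$, where $C$ is invertible, $C^{-1}h_0$ has Lipschitz constant less than one, and $h_1$ is bounded. Here one takes $M=I$ and $L=kC^{-1}$ with $k$ large. Theorem 3.9 of [19] treats the case $h_1=0$ and gives BL-stability, without requiring condition 2.

## 4. Proof of Theorem 3.2

For use in Section 5, we allow the observer some initial information. Let $\eta$ be a random element of a standard Borel space, and let $\mathbf P$ be a law for $(\eta,X,Y)$ under which $(X,Y)$ has conditional law $\mathbf P^{\rho_\eta}$ given $\eta$, for some kernel $\rho_\eta$. Taking $\eta$ constant gives $\mathbf P=\mathbf P^\rho$. Put
$$\mathcal Y_t=\sigma(\eta)\vee\mathcal F_t^Y,\qquad\mathcal Y=\sigma(\eta)\vee\mathcal F^Y,\qquad\mathcal X_t=\sigma(\eta)\vee\mathcal F_t .$$
For $f\in L^1(\mathbf P)$, define the random measures
$$\Pi_t=\mathbf P(X_t\in\cdot\,|\mathcal Y_t),\qquad\sigma_t^f=\mathbf E(fI_{X_t\in\cdot}\,|\mathcal Y_t),$$
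and the spaces
$$L_0^1(\mathbf P)=\{f:\mathbf E(f|\mathcal Y)=0\},\qquad\mathcal V(\mathbf P)=\{f\in L_0^1(\mathbf P):\|\sigma_t^f\|_G\to0\text{ a.s.}\}.$$
Since $\|\sigma_t^f\|_G\le\mathbf E(|f|\,|\mathcal Y_t)$, Doob's maximal inequality shows that $\mathcal V(\mathbf P)$ is closed in $L^1$.

**Lemma 4.1.** *Let $\varrho,\varrho'\ge0$ belong to $L^1(\mathbf P^\rho)$. The measures $Q=\varrho\mathbf P^\rho$ and $Q'=\varrho'\mathbf P^\rho$ merge if and only if $\varrho-\varrho'\in\mathcal V(\mathbf P^\rho)$.*

**Proof.** They agree on $\mathcal F^Y$ exactly when $\varrho-\varrho'\in L_0^1$. In that case
$$\sigma_t^{\varrho-\varrho'}=\mathbf E^\rho(\varrho|\mathcal F_t^Y)\,\{Q(X_t\in\cdot\,|\mathcal F_t^Y)-Q'(X_t\in\cdot\,|\mathcal F_t^Y)\}.$$
The scalar factor converges a.s. to the density of $Q$ on $\mathcal F^Y$, which proves the claim. □

Given $\mu,\nu$, set $\rho=(\mu+\nu)/2$ and
$$u=\frac{d\mu}{d\rho}(X_0),\qquad\Lambda_t=\mathbf E^\rho(u|\mathcal F_t^Y),\qquad\Lambda=\mathbf E^\rho(u|\mathcal F^Y).$$
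These variables take values in $[0,2]$.

**Lemma 4.2.** *The filter is $G$-stable if and only if $u-\Lambda\in\mathcal V(\mathbf P^\rho)$ for all $\mu,\nu$.*

**Proof.** The Bayes formula gives
$$\sigma_t^{u-\Lambda_t}=\Lambda_t(\pi_t^\mu-\pi_t^\rho)=\tfrac12\Lambda_t(2-\Lambda_t)(\pi_t^\mu-\pi_t^\nu). \tag{4.1}$$
By Lemma 2.1, $\|\sigma_t^{u-\Lambda}-\sigma_t^{u-\Lambda_t}\|_{\rm TV}\to0$ a.s.

If $\mathbf P^\mu|_{\mathcal F^Y}\ll\mathbf P^\nu|_{\mathcal F^Y}$, then $0<\Lambda<2$ $\mathbf P^\mu$-a.s., which proves sufficiency. Conversely, stability for the pair $\mu\ll\rho$ makes the middle term of (4.1) tend to zero on $\{\Lambda>0\}$. On $\{\Lambda=0\}$ it does so trivially. □

**Remark 4.3.** In [19], stability refers to the weakly càdlàg version $\bar\pi_t^\mu$ of $\mathbf P^\mu(X_t\in\cdot\,|\mathcal F_{t+}^Y)$ and to limits along all real times. That definition is equivalent to ours.

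Indeed, Lemma 2.1 gives $\pi_s^\mu\to\bar\pi_t^\mu$ weakly a.s. as $s\downarrow t$. By lower semicontinuity,
$$\|\bar\pi_t^\mu-\bar\pi_t^\nu\|_G\le\sup_{s>t,\ s\in\mathbb Q}\|\pi_s^\mu-\pi_s^\nu\|_G$$
a.s. for all rational $t$, and then for all $t$ by right continuity. Conversely, if $\bar\pi$ is stable, the preceding proof gives $\|\mathbf E^\rho((u-\Lambda)I_{X_t\in\cdot}|\mathcal F_{t+}^Y)\|_G\to0$ a.s. Conditioning on $\mathcal F_t^Y$ and applying Lemma 2.1 yields $u-\Lambda\in\mathcal V(\mathbf P^\rho)$.

We now come to the main step. Let $\pi\in\mathcal P(E)$, and let $\sigma$ be a signed measure with $|\sigma|\le\pi$ and $\sigma(E)=0$. Call $(\pi,\sigma)$ *$\varepsilon$-hidden* if
$$\int\phi\,d\mathbf P^\sigma\le\varepsilon \tag{4.2}$$
for every $\phi$ with $|\phi|\le1$ that is either $\mathcal F^Y$-measurable or in $\mathcal V(\mathbf P^\pi)$.

**Lemma 4.4.** *Let $f\in L_0^1(\mathbf P)$ satisfy $|f|\le1$ and $\mathbf E(f\Phi)=0$ for all $\Phi\in\mathcal V(\mathbf P)$. There are random variables $\varepsilon_t\to0$ a.s. such that, a.s., $(\Pi_t,\sigma_t^f)$ is $\varepsilon_t$-hidden for every rational $t$.*

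**Proof.** Let $f_t=\mathbf E(f|\mathcal X_t)$ and $\varepsilon_t=\mathbf E(|f-f_t|\,|\mathcal Y_t)$. Then $\varepsilon_t\to0$ a.s. by martingale convergence and Lemma 2.1. Clearly $|\sigma_t^f|\le\Pi_t$ and $\sigma_t^f(E)=0$.

Fix a rational $t$, and regard $\Pi_t,\sigma_t^f,\varepsilon_t$ as Borel functions of $\zeta=(\eta,Y_{[0,t]})$. For a Borel function $\phi(z,\omega)$ bounded by one, put $\Phi=\phi(\zeta,\theta_t)$. By (2.1),
$$\mathbf E(f_t\Phi|\mathcal Y_t)=\int\phi(\zeta,\cdot)\,d\mathbf P^{\sigma_t^f},$$
and hence
$$\int\phi(\zeta,\cdot)\,d\mathbf P^{\sigma_t^f}\le\mathbf E(f\Phi|\mathcal Y_t)+\varepsilon_t. \tag{4.3}$$

If $\phi$ is an $\mathcal F^Y$-measurable function of $\omega$ alone, then $\Phi$ is $\mathcal Y$-measurable, so $\mathbf E(f\Phi|\mathcal Y_t)=0$. Countably many such functions determine the total variation norm on $\mathcal F^Y$. This proves (4.2) for the first class of test functions.

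Suppose that (4.2) fails with positive probability for the second class. By Lemma A.1, there are a Borel set $B$ with $\mathbf P(\zeta\in B)>0$ and a Borel function $|\phi|\le1$, vanishing for $z\notin B$, such that
$$\phi(z,\cdot)\in\mathcal V(\mathbf P^{\Pi_t(z)}),\qquad\int\phi(z,\cdot)\,d\mathbf P^{\sigma_t^f(z)}>\varepsilon_t(z)\qquad(z\in B).$$
Then (4.3) gives $\mathbf E(f\Phi)>0$.

On the other hand, given $\zeta=z$, the path $\theta_t$ has law $\mathbf P^{\Pi_t(z)}$, and $\mathcal Y_{t+s}=\sigma(\zeta)\vee\theta_t^{-1}\mathcal F_s^Y$. Thus the defining properties of $\mathcal V(\mathbf P^{\Pi_t(z)})$ give $\mathbf E(\Phi|\mathcal Y)=0$ and $\|\sigma_{t+s}^\Phi\|_G\to0$ a.s. as $s\to\infty$. So $\Phi\in\mathcal V(\mathbf P)$, contradicting the assumption on $f$. □

**Lemma 4.5.** *Let $(\pi,\sigma)$ be $\varepsilon$-hidden with $\sigma\neq0$. Write $\sigma=c(\alpha-\beta)$, where $c>0$ and $\alpha,\beta$ are mutually singular probabilities. Then*
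$$\|\alpha-\beta\|_Y\le\frac{\varepsilon}{c},\qquad m_G(\alpha,\beta)\le\frac{\sqrt\varepsilon}{2c}.$$

**Proof.** The first bound is immediate. Let $Q\le\mathbf P^\alpha$ and $Q'\le\mathbf P^\beta$ merge and have mass $m$. Put
$$r=\frac{d\sigma}{d\pi}(X_0),\qquad\phi=c\,\frac{d(Q-Q')}{d\mathbf P^\pi}.$$
Then $\phi\in\mathcal V(\mathbf P^\pi)$ by Lemma 4.1. As $cQ\le r^+\mathbf P^\pi$ and $cQ'\le r^-\mathbf P^\pi$, we have $|\phi|\le|r|\le1$, $r\phi\ge\phi^2$ and $\mathbf E^\pi|\phi|=2cm$. Therefore
$$\varepsilon\ge\mathbf E^\pi(r\phi)\ge\mathbf E^\pi(\phi^2)\ge(2cm)^2.\qquad\square$$

**Lemma 4.6.** *Let $\mathcal W\subset L_0^1(\mathbf P)$ be a closed subspace. Suppose that every $f\in L_0^1(\mathbf P)$ with $|f|\le1$ that annihilates $\mathcal W$ belongs to $\mathcal W$. Then $\mathcal W=L_0^1(\mathbf P)$.*

**Proof.** Let $Z\in L^\infty$ annihilate $\mathcal W$. Then so does $f=Z-\mathbf E(Z|\mathcal Y)$. After scaling, the hypothesis gives $f\in\mathcal W$, so $\mathbf E(f^2)=0$. Thus $Z$ is $\mathcal Y$-measurable and annihilates $L_0^1(\mathbf P)$. The Hahn–Banach theorem completes the proof. □

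**Proof of Theorem 3.2.** *Sufficiency.* Assume (3.2) with $m_G$ in place of $\kappa_G$. Let $\mathbf P=\mathbf P^\rho$, let $f$ be as in Lemma 4.4, and fix an outcome for which the conclusion of that lemma holds.

Suppose that $\|\sigma_{t_n}^f\|_G\ge\delta>0$ along some sequence $t_n\to\infty$. Write $\sigma_{t_n}^f=c_n(\alpha_n-\beta_n)$ as in Lemma 4.5, so that $\delta/2\le c_n\le1/2$. That lemma gives
$$\|\alpha_n-\beta_n\|_Y\to0,\qquad m_G(\alpha_n,\beta_n)\to0,$$
while $\|\alpha_n-\beta_n\|_G\ge2\delta$. This contradicts the assumption.

Hence $f\in\mathcal V(\mathbf P)$. By Lemma 4.6, $\mathcal V(\mathbf P)=L_0^1(\mathbf P)$, and Lemma 4.2 gives stability. Since $\kappa_G\le m_G$, this also proves part 1.

*Necessity.* Let the filter be $G$-stable. In the notation of Lemma 4.2, set
$$Q=\tfrac12u(2-\Lambda)\mathbf P^\rho\le\mathbf P^\mu,\qquad Q'=\tfrac12(2-u)\Lambda\,\mathbf P^\rho\le\mathbf P^\nu.$$
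Then $Q-Q'=(u-\Lambda)\mathbf P^\rho$, so these measures merge by Lemmas 4.1 and 4.2. Their mass is
$$m=\tfrac12\big(1-\mathbf E^\rho(\Lambda-1)^2\big)\ge\tfrac12\big(1-\mathbf E^\rho|\Lambda-1|\big)=\tfrac12-\tfrac14\|\mu-\nu\|_Y.$$
Thus $\|\mu_n-\nu_n\|_Y$ and $m_G(\mu_n,\nu_n)$ cannot both tend to zero. This proves part 2.

*Total variation.* Condition (3.3) implies TV-uniform detectability, which implies TV-stability. In turn, TV-stability implies
$$\mathbf E^\mu\|\pi_t^\mu-\pi_t^{(\mu+\nu)/2}\|_{\rm TV}\to0\quad\text{for all }\mu,\nu. \tag{4.4}$$
It remains to deduce (3.3) from (4.4). By (4.1) and (4.4), $\mathbf E^\rho\|\sigma_t^{u-\Lambda}\|_{\rm TV}\to0$. With $Q,Q'$ as above, the measures $\mathbf P^\mu-Q$ and $\mathbf P^\nu-Q'$ have mass $1-m$, so
$$\|\mu K_t-\nu K_t\|_{\rm TV}\le\mathbf E^\rho\|\sigma_t^{u-\Lambda}\|_{\rm TV}+2(1-m).$$
Now (3.1) gives $\kappa_{\rm TV}(\mu,\nu)\ge\frac12-\frac14\|\mu-\nu\|_Y$. □

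## 5. Proofs of Theorem 3.5 and Corollary 3.6

We condition on the infinite observation past, as in Kunita [9]. The filter then has the same law at all times, which allows us to use weak compactness over a single fixed prior.

**Proof of Theorem 3.5.** Take $G={\rm BL}$. Extend $\mathbf P^\lambda$ to a shift invariant law $\mathbf P$ on paths indexed by $\mathbb R$ with $Y_0=0$, and let $\eta=(Y_s)_{s\le0}$. The law of $\eta$ and the forward path fits the setting of Section 4, with $\rho_\eta=\mathbf P(X_0\in\cdot\,|\eta)$.

By stationarity, all the $\Pi_t$ have the same law $\mathsf m$. Moreover, $(\Pi_t,\pi_t^\lambda)$ has the law of the pair of conditional distributions of $X_0$ given $(Y_s)_{s\le0}$ and given $(Y_s)_{-t\le s\le0}$. Martingale convergence therefore gives
$$\|\Pi_t-\pi_t^\lambda\|_{\rm BL}\to0\quad\text{in probability}. \tag{5.1}$$

Let
$$\mathcal W=\{f\in L_0^1(\mathbf P):\mathbf E\|\sigma_t^f\|_{\rm BL}\to0\}.$$
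This subspace is closed, and it contains $\mathcal V(\mathbf P)$ by uniform integrability. We claim that $\mathcal W=L_0^1(\mathbf P)$.

If not, Lemma 4.6 provides $f\in L_0^1(\mathbf P)\setminus\mathcal W$ with $|f|\le1$ that annihilates $\mathcal W$. By Lemma 4.4, there are $\delta>0$, times $t_n$ and Borel events of probability at least $\delta$ on which $(\Pi_{t_n},\sigma_{t_n}^f)$ is $(1/n)$-hidden and $\|\sigma_{t_n}^f\|_{\rm BL}\ge\delta$. The images of these events under $\Pi_{t_n}$ are analytic sets of $\mathsf m$-measure at least $\delta$. Some $\pi$ therefore lies in infinitely many of them. For this fixed $\pi$, we obtain signed measures $\sigma_n$ such that $(\pi,\sigma_n)$ is $(1/n)$-hidden and $\|\sigma_n\|_{\rm BL}\ge\delta$.

Along a subsequence, $d\sigma_n/d\pi$ converges weak-$*$ in $L^\infty(\pi)$ to the density of a signed measure $\sigma$. The probabilities $\pi+\sigma_n$ converge setwise to $\pi+\sigma$, hence also in BL. Thus $\|\sigma\|_{\rm BL}\ge\delta$. Since
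$$\int\phi\,d\mathbf P^{\sigma_n}=\int\mathbf E^x(\phi)\,\sigma_n(dx),$$
we may pass to the limit in (4.2), and $(\pi,\sigma)$ is $0$-hidden. Lemma 4.5 gives $\alpha\ne\beta$ with $\|\alpha-\beta\|_Y=0$ and $\kappa_{\rm BL}(\alpha,\beta)=0$. This contradicts detectability and proves the claim.

Now let $u=(d\mu/d\lambda)(X_0)$ and $f=u-\mathbf E(u|\mathcal Y)\in\mathcal W$. The Bayes formula and Jensen's inequality give
$$\begin{aligned}\mathbf E^\mu\|\pi_t^\mu-\pi_t^\lambda\|_{\rm BL}&\le\mathbf E\|\sigma_t^u-\mathbf E(u|\mathcal Y_t)\pi_t^\lambda\|_{\rm BL}\\&\le\mathbf E\|\sigma_t^f\|_{\rm BL}+\mathbf E|\mathbf E(u|\mathcal Y)-\mathbf E(u|\mathcal Y_t)|+\mathbf E\big(u\|\Pi_t-\pi_t^\lambda\|_{\rm BL}\big).\end{aligned}$$
All three terms tend to zero, the last by (5.1). Likewise $\|\pi_t^\nu-\pi_t^\lambda\|_{\rm BL}\to0$ in $\mathbf P^\nu$-probability, hence in $\mathbf P^\mu$-probability. This proves the BL assertion.

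For bounded measurable $g$, choose uniformly bounded Lipschitz functions $g_k\to g$ in $L^1(\lambda)$. Invariance and $\nu\ll\lambda$ give
$$\sup_t\mathbf E^\nu\pi_t^\nu(|g-g_k|)=\sup_t\mathbf E^\nu|g-g_k|(X_t)\xrightarrow{k\to\infty}0,$$
and the same holds for $\mu$. Absolute continuity of the observation laws then gives $\sup_t\mathbf E^\mu\pi_t^\nu(|g-g_k|)\to0$. The assertion for $g$ now follows from the one for $g_k$.

Finally, assume nondegeneracy and (1.1). If $\|\mu-\nu\|_Y=0$, then $\mu P_t$ and $\nu P_t$ are not mutually singular for large $t$. Neither are $\mu K_t$ and $\nu K_t$, so $\kappa_{\rm BL}(\mu,\nu)>0$ by (3.1). The model is therefore BL-detectable. □

**Proof of Corollary 3.6.** If $\|\mu-\nu\|_Y=0$, then $\|\mu P_t-\nu P_t\|_{\rm TV}\le\mathbf E^\mu\|\pi_t^\mu-\pi_t^\nu\|_{\rm TV}$. This proves necessity.

Assume (1.1). By the proof of Theorem 3.2, it suffices to establish (4.4). By nondegeneracy, $\pi_t^\lambda$ is defined a.s. under every prior, so we may put
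$$\Delta_t(\mu)=\mathbf E^\mu\|\pi_t^\mu-\pi_t^\lambda\|_{\rm TV}.$$
This is the total variation distance between $\mu K_t$ and the measure $\pi_t^\lambda(y,dx)\,\mathbf P^\mu(Y_{[0,t]}\in dy)$. In particular, it is convex in $\mu$.

First suppose that $\mu\le C\lambda$. Work under $\mathbf P^\lambda$, with $u=(d\mu/d\lambda)(X_0)$, $\Lambda_t=\mathbf E^\lambda(u|\mathcal F_t^Y)$ and $\sigma_t=\sigma_t^{u-\Lambda_t}$. Then $|\sigma_t|\le C\pi_t^\lambda$ and $\Delta_t(\mu)=\mathbf E^\lambda\|\sigma_t\|_{\rm TV}$. Theorem 3.5 gives $\mathbf E^\lambda|\sigma_t(g)|\to0$ for bounded $g$, and hence for $g\in L^1(\lambda)$. By (2.1),
$$\Delta_{t+T}(\mu)\le\mathbf E^\lambda\|\sigma_tK_T\|_{\rm TV}+\mathbf E^\lambda|\Lambda_{t+T}-\Lambda_t|.$$
Let $k(x,z)$ be a jointly measurable density of the absolutely continuous part of $K_T(x,\cdot)$ with respect to $\lambda\otimes\varphi_T$. By nondegeneracy, the singular part has mass $s(P_T(x,\cdot))$. Thus
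$$\mathbf E^\lambda\|\sigma_tK_T\|_{\rm TV}\le\int\mathbf E^\lambda|\sigma_t(k(\cdot,z))|\,(\lambda\otimes\varphi_T)(dz)+C\int s(P_T(x,\cdot))\,\lambda(dx).$$
The first integrand is dominated by the integrable function $C\lambda(k(\cdot,z))$ and tends to zero for a.e. $z$. Letting $t\to\infty$ and then $T\to\infty$ gives $\Delta_t(\mu)\to0$.

For general $\mu$, truncating the density and using convexity gives $\limsup_t\Delta_t(\mu)\le2s(\mu)$. Nondegeneracy gives $\pi_r^\mu\ll\mu P_r$ a.s., so $\mathbf E^\mu s(\pi_r^\mu)\le s(\mu P_r)$. Restarting at time $r$, we obtain
$$\limsup_t\mathbf E^\mu\|\pi_{r+t}^\mu-\pi_t^\lambda\circ\theta_r\|_{\rm TV}=\limsup_t\mathbf E^\mu\Delta_t(\pi_r^\mu)\le2\int s(P_r(x,\cdot))\,\mu(dx).$$
Apply this to both $\mu$ and $\rho=(\mu+\nu)/2$, use $\mathbf P^\mu\le2\mathbf P^\rho$, and let $r\to\infty$. This proves (4.4). □

## 6. Proof of Theorem 3.8

The construction is a noisy version of the Kruskal count, in which one moves along a random sequence by jumping the distance written at the current position. The observations leave only a bounded amount of entropy per jump, while the positions grow superexponentially in the number of jumps. Two starting points therefore have almost no plausible continuation in common.

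Let $J_1,J_2,\dots$ be i.i.d. in $\mathbb N$ with
$$\mathbf P(J>n)=\bar F(n):=(\log(n+e))^{-1/2},\qquad n\ge0.$$
As $\bar F$ is convex and strictly decreasing, the masses $p(j)$ are positive and decreasing. In particular, $p(j)\le1/j$. Define $X_n=(J_n,R_n)$, where
$$R_n=\begin{cases}R_{n-1}-1,&R_{n-1}>1,\\ J_n,&R_{n-1}=1,\end{cases}$$
and let the observations be $O_n=Y_n-Y_{n-1}=J_n+\gamma_n$. Their law does not depend on the prior.

The chain visits $\{R=1\}$ infinitely often. From there it can reach any $(j,k)$ through $(k+1,k+1)$, and it moves to $(1,1)$ with probability $p(1)$. It is therefore irreducible, aperiodic and recurrent. It is null recurrent because $\mathbf EJ=\infty$.

**Lemma 6.1.** *Let $r(n)$ be the probability that a random walk from $0$ with step law $p$ visits $n\ge1$. Then $r(n)\le Cn^{-1/2}$.*

**Proof.** If $k$ steps sum to $n$, then one of them is at least $n/k$ and the others are at most $n$. Choosing the large step and conditioning on the others gives
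$$r(n)\le\sum_{k\ge1}k\,\frac kn\,(1-\bar F(n))^{k-1}\le\frac2{n\bar F(n)^3}\le Cn^{-1/2}.\qquad\square$$

**Proof of Theorem 3.8.** Let $\mu=\delta_{(1,a)}$ with $a\ge2$, and let $\nu=\delta_{(1,1)}$. Under $\mathbf P^\mu$, put $\tau_0=a$ and $\tau_{m+1}=\tau_m+J_{\tau_m}$. Then $Z_n=n+R_n$ is the first $\tau_m$ exceeding $n$.

Let $p(j|o)$ be the conditional law of $J_n$ given $O_n=o$. Given the observations, $(\tau_m)$ is a Markov chain that jumps from $i$ to $i+j$ with probability $p(j|O_i)$. Call it the *conditional chain*, and let $\ell_n^z$ be the law of its first position beyond $n$ when started at $z$. Then $\ell_n^a$ and $\ell_n^1$ are the laws of $n+R_n$ under $\pi_n^\mu$ and $\pi_n^\nu$. Consequently,
$$1-\tfrac12\mathbf E^\mu\|\pi_n^\mu-\pi_n^\nu\|_{\rm TV}\le\mathbf E^\mu\Big(1\wedge\frac{\ell_n^1(Z_n)}{\ell_n^a(Z_n)}\Big). \tag{6.1}$$

Fix the observations and the true path $(\tau_m)$. Let $H_m$ be the probability that the conditional chain started at $1$ first meets $\{\tau_0,\tau_1,\dots\}$ at $\tau_m$, and let
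$$w_m=\prod_{i<m}p(J_{\tau_i}|O_{\tau_i}).$$
If $Z_n=\tau_k$, the Markov property gives
$$\ell_n^1(Z_n)\le\sum_{m\le k}H_m\,\ell_n^{\tau_m}(Z_n),\qquad\ell_n^a(Z_n)\ge w_m\,\ell_n^{\tau_m}(Z_n)\quad(m\le k).$$
The ratio in (6.1) is therefore at most $\sum_{m\ge0}H_m/w_m$, for every $n$.

Let $\mathcal G=\sigma\{(J_{\tau_i},O_{\tau_i}):i\ge0\}$. Given $\mathcal G$, the observations off the true path are independent and have their original law. The paths counted by $H_m$ use only those observations, each at most once, and $\mathbf E\,p(j|O_i)=p(j)$. Hence $\mathbf E^\mu(H_m|\mathcal G)\le r(\tau_m-1)$. Write $\tau_m=a+S_m$. By Lemma 6.1 and Jensen's inequality, (6.1) is at most
$$\mathbf E\Big(1\wedge C\sum_{m\ge0}\frac{(a-1+S_m)^{-1/2}}{w_m}\Big). \tag{6.2}$$

The pairs $(J_{\tau_i},O_{\tau_i})$ are i.i.d. copies of $(J_1,O_1)$, so the law of $(S_m,w_m)_{m\ge0}$ does not depend on $a$. Since $\sum_j2^{-|j-o|}\le4$, Gibbs' inequality gives
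$$-\mathbf E\log p(J_1|O_1)\le\log4+(\log2)\,\mathbf E|\gamma_1|<\infty.$$
By the law of large numbers, $1/w_m$ grows at most exponentially, a.s. On the other hand, for some $c>0$,
$$\mathbf P(S_m\le e^{m^{3/2}})\le\mathbf P(J\le e^{m^{3/2}})^m\le e^{-cm^{1/4}}.$$
Thus $S_m>e^{m^{3/2}}$ eventually, a.s. The series in (6.2) is therefore a.s. finite for $a=2$. By dominated convergence, (6.2) tends to zero as $a\to\infty$. As it does not depend on $n$, the theorem follows. □

## 7. Proof of Theorem 3.10

We verify (3.3). An observer brings two signals with the same observations within a bounded distance, and the next lemma then couples them. The lemma uses coupling by change of measure with a singular drift, as in Wang [21].

**Lemma 7.1.** *There is $c<\infty$ such that, for all $x,x'$,*
$$1-\tfrac12\|K_1(x,\cdot)-K_1(x',\cdot)\|_{\rm TV}\ge\tfrac12e^{-c|x-x'|^2}.$$

**Proof.** Start $(X,Y)$ at $x$. On $[0,1)$, solve
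$$dX_t'=b(X_t')\,dt+a(X_t')\,dW_t+\frac{X_t-X_t'}{1-t}\,dt,\qquad X_0'=x'.$$
By Itô's formula, $\psi(t)=\mathbf E|X_t-X_t'|^2$ satisfies $\psi'\le(c_0-2/(1-t))\psi$, where $c_0$ depends only on the Lipschitz constants. Hence
$$\psi(t)\le e^{c_0}(1-t)^2|x-x'|^2.$$
Let $a^+$ and $D^+$ be the right pseudoinverses, which are bounded, and put
$$v_t=a^+(X_t')\frac{X_t-X_t'}{1-t},\qquad w_t=D^+(h(X_t)-h(X_t')).$$
Then $\frac12\mathbf E\int_0^1(|v_t|^2+|w_t|^2)\,dt\le c|x-x'|^2$. Moreover, $(X',Y)$ solves the model equations driven by $dW+v\,dt$ and $dV+w\,dt$.

Switch off $(v,w)$ when $\int_0^t(|v_s|^2+|w_s|^2)\,ds$ reaches $n$, and let $(X^n,Y^n)$ be the resulting solution on $[0,1]$ started at $x'$. By Girsanov's theorem and uniqueness in law, the law of $(X_1^n,Y_{[0,1]}^n)$ has relative entropy at most $c|x-x'|^2$ with respect to $K_1(x',\cdot)$. Since $\psi(t)\to0$ as $t\uparrow1$, this pair equals $(X_1,Y_{[0,1]})$ with probability tending to one as $n\to\infty$.

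The Bretagnolle–Huber inequality [2] gives $1-\frac12\|Q-Q'\|_{\rm TV}\ge\frac12e^{-H(Q|Q')}$ for probabilities $Q,Q'$ with relative entropy $H(Q|Q')$. Apply it and let $n\to\infty$. □

**Proof of Theorem 3.10.** Define the observer
$$\hat X_t=\int_0^tF(\hat X_s)\,ds+LY_t.$$
It is a function of $Y_{[0,t]}$ that does not depend on the prior. The error $e_t=X_t-\hat X_t$ satisfies
$$de_t=(F(X_t)-F(\hat X_t))\,dt+a(X_t)\,dW_t-LD\,dV_t.$$
Condition 3 and Itô's formula give constants $c_3,c_4>0$, independent of $x$, such that
$$\frac d{dt}\mathbf E^x\langle e_t,Me_t\rangle\le c_3-c_4\,\mathbf E^x\langle e_t,Me_t\rangle.$$
By Chebyshev's inequality and Fatou's lemma, there is $R<\infty$ such that $\limsup_t\mathbf P^\mu(|e_t|>R)<1/8$ for every $\mu$.

Suppose that $\|\mu-\nu\|_Y\le1/2$, and couple the two models so that $Y=Y'$ with probability at least $3/4$. On this event the observers coincide. For large $t$, we therefore have $Y=Y'$ and $|X_t-X_t'|\le2R$ with probability at least $1/2$. Lemma 7.1, the Markov property and (3.1) now give
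$$\kappa_{\rm TV}(\mu,\nu)\ge1-\tfrac12\|\mu K_{t+1}-\nu K_{t+1}\|_{\rm TV}\ge\tfrac14e^{-4cR^2}.$$
This proves (3.3), and Theorem 3.2 applies. □

## Appendix A: A measurable selection

**Lemma A.1.** *Let $z\mapsto(\pi_z,\sigma_z,\varepsilon_z)$ be Borel on a standard Borel probability space, with $\pi_z\in\mathcal P(E)$ and $|\sigma_z|\le\pi_z$. Let $B$ be the set of $z$ for which some $\phi\in\mathcal V(\mathbf P^{\pi_z})$ satisfies $|\phi|\le1$ and $\int\phi\,d\mathbf P^{\sigma_z}>\varepsilon_z$. Then $B$ is analytic. Moreover, there is a Borel function $\phi(z,\omega)$ such that $\phi(z,\cdot)$ has these properties for a.e. $z\in B$.*

**Proof.** Fix a countable algebra generating the Borel sets of $\Omega$. Let $(\psi_j)$ enumerate the simple functions over this algebra with rational values in $[-1,1]$. For $k\in\mathbb N^{\mathbb N}$, put
$$\Psi(k,\omega)=\limsup_i\psi_{k_i}(\omega).$$
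The function $\Psi$ is Borel. Under any probability on $\Omega$, every measurable function bounded by one is a.s. equal to some $\Psi(k,\cdot)$.

The $\sigma$-fields $\mathcal F_t^Y$ and $\mathcal F^Y$ are countably generated. Conditional expectations with respect to them are thus limits of elementary conditional expectations on finite partitions. It follows that
$$\mathbf E^{\pi_z}(\Psi(k,\cdot)g(X_t)|\mathcal F_t^Y)\quad\text{and}\quad\mathbf E^{\pi_z}(\Psi(k,\cdot)|\mathcal F^Y)$$
have versions that are jointly Borel in $(z,k,\omega)$. As $g$ and $t$ range over countable sets, the set
$$\Big\{(z,k):\Psi(k,\cdot)\in\mathcal V(\mathbf P^{\pi_z}),\ \int\Psi(k,\cdot)\,d\mathbf P^{\sigma_z}>\varepsilon_z\Big\}$$
is Borel. Its projection is $B$, which is therefore analytic. By the Jankov–von Neumann theorem ([8], Theorem 18.1), this Borel set has a universally measurable selection $z\mapsto k(z)$ over $B$. The selection agrees with a Borel map outside a null set, and we take $\phi(z,\omega)=\Psi(k(z),\omega)$ for that Borel map. □

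## References

[1] Blackwell, D. and Dubins, L. (1962). Merging of opinions with increasing information. *Ann. Math. Statist.* **33** 882–886.

[2] Bretagnolle, J. and Huber, C. (1979). Estimation des densités: risque minimax. *Z. Wahrsch. Verw. Gebiete* **47** 119–137.

[3] Dellacherie, C. and Meyer, P.-A. (1982). *Probabilities and Potential B*. North-Holland.

[4] Derriennic, Y. (1976). Lois "zéro ou deux" pour les processus de Markov. Applications aux marches aléatoires. *Ann. Inst. H. Poincaré Sect. B* **12** 111–129.

[5] Douc, R., Gassiat, E., Landelle, B. and Moulines, E. (2010). Forgetting of the initial distribution for nonergodic hidden Markov chains. *Ann. Appl. Probab.* **20** 1638–1662.

[6] Hairer, M., Mattingly, J. C. and Scheutzow, M. (2011). Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. *Probab. Theory Related Fields* **149** 223–259.

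[7] Hoffmann, F., Park, S. and Stuart, A. M. (2026). Large-time behavior and accuracy of the mean-field ensemble Kalman filter in the linear detectable setting. arXiv:2606.07729.

[8] Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

[9] Kunita, H. (1971). Asymptotic behavior of the nonlinear filtering errors of Markov processes. *J. Multivariate Anal.* **1** 365–393.

[10] Lin, M. (1971). Mixing for Markov operators. *Z. Wahrsch. Verw. Gebiete* **19** 231–242.

[11] McDonald, C. and Yüksel, S. Stochastic observability and filter stability under several criteria. arXiv:1812.01772.

[12] Mehta, P. G. (2026). Duality theory for filter stability in hidden Markov models. arXiv:2610.15085.

[13] Nguyen, M. V. H. and Park, S. (2026). A PDE approach to quantitative asymptotic stability of the optimal filter in the linear detectable setting. arXiv:2610.02850.

[14] Ocone, D. and Pardoux, E. (1996). Asymptotic stability of the optimal filter with respect to its initial condition. *SIAM J. Control Optim.* **34** 226–243.

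[15] Orey, S. (1962). An ergodic theorem for Markov chains. *Z. Wahrsch. Verw. Gebiete* **1** 174–176.

[16] Tong, X. T. and van Handel, R. (2014). Conditional ergodicity in infinite dimension. *Ann. Probab.* **42** 2243–2313.

[17] van Handel, R. (2008). Discrete time nonlinear filters with informative observations are stable. *Electron. Commun. Probab.* **13** 562–575.

[18] van Handel, R. (2009). Observability and nonlinear filtering. *Probab. Theory Related Fields* **145** 35–74.

[19] van Handel, R. (2009). Uniform observability of hidden Markov models and filter stability for unstable signals. *Ann. Appl. Probab.* **19** 1172–1199.

[20] van Handel, R. (2009). The stability of conditional Markov processes and Markov chains in random environments. *Ann. Probab.* **37** 1876–1925.

[21] Wang, F.-Y. (2011). Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. *Ann. Probab.* **39** 1449–1467.
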